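\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb E_{\mu_N}}

\title[Exclusion with vorticity: a short proof]{A short proof of the hydrodynamic limit of an exclusion process with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Carlo, Gabrielli and Gon\c calves showed that the current of a certain non reversible exclusion process obeys Fick's law with a non symmetric diffusion matrix. We give a short, self-contained proof under the same hypotheses. The nonlinear term of the current is compared with its value at four randomly sampled sites. The difference changes sign under a permutation of the lattice, and the law of the process is almost invariant under that permutation. The proof uses no tightness argument, no exponential moments and no block estimates. It gives convergence in mean square, uniformly in time, for $C^1$ test fields.
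\end{abstract}

\maketitle

\section{Introduction}

On the diffusive scale, the transport of mass in many stochastic lattice gases is governed by a continuity equation and by Fick's law \cite{KL,Spohn},
\[
\partial_t\rho+\nabla\cdot J(\rho)=0\,,\qquad J(\rho)=-\mathcal D(\rho)\nabla\rho\,.
\]
The antisymmetric part of the matrix $\mathcal D$ drops out of the equation for $\rho$. To identify it one needs a law of large numbers for the current.

De Carlo, Gabrielli and Gon\c calves \cite{DGG} proved such a law for a two dimensional exclusion process taken from a class introduced in \cite{DG}. The density follows the heat equation, while the limiting current is
\begin{equation}\label{J}
J(\rho)=-\nabla\rho-A(\rho)\nabla\rho\,,\qquad
A(\rho)=\begin{pmatrix}0&-a'(\rho)\\ a'(\rho)&0\end{pmatrix},\qquad
a(\rho)=2\alpha[\rho(1-\rho)]^2\,,
\end{equation}
with $\alpha\in(-1,1)$ a parameter of the model. The difficulty is to replace, in space-time averages, a function $g$ of four occupation variables by $a(\rho)$.

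The proof in \cite{DGG}, the only one we know of, first establishes tightness of the current in a space of paths with values in a negative Sobolev space, and then characterizes the limit points. The four variables are replaced one after the other by averages over four disjoint boxes, as in \cite{FL,BDGN}. Each replacement goes through the entropy inequality, the Feynman--Kac formula and a variational bound on an eigenvalue. The classical alternative for this step is the pair of one block and two blocks estimates \cite{GPV,KL}; see \cite{Se} for a recent account. The relative entropy method \cite{Y} asks for more of the initial law than is assumed here.

Our proof rests on a change of sign. Let $w_x$ be the value of $g$ on the face at $x$, minus its value on four other sites. Exchanging the two quadruples of sites turns $w_x$ into $-w_x$, and leaves $w_y$ unchanged for all but a bounded number of $y$. The mean of $w_xw_y$ is then at most the total variation distance by which the exchange moves the law of the process. Entropy production makes this distance small on average, so the spatial average of $w_x$ has a small second moment. If the four other sites are sampled independently, the average of $g$ over the sample is \emph{exactly} the function $a$ evaluated at the local density.

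The whole replacement thus reduces to one inequality, Lemma \ref{static}. It holds for every probability measure on configurations, treats the four variables at once, and is proved by expanding a square. Since the limit is explicit, we estimate the distance to it directly. Tightness is not needed, and it follows afterwards in a few lines.

Several ingredients come from earlier work. The identities of Section \ref{sec:model} and the martingale decomposition of the current are due to \cite{DGG}; we prove them again. The entropy production bound is that of Guo, Papanicolaou and Varadhan \cite{GPV}, and the splitting of a long exchange into nearest neighbor ones is standard \cite{KL}. The polynomial form of local functions was already used in \cite{FL,BDGN,DGG} to reach macroscopic boxes directly. Our use of antisymmetry is akin to Chatterjee's variance identity for exchangeable pairs \cite{C}, and the random sampling is borrowed from the finite de Finetti theorem of Diaconis and Freedman \cite{DF}. No result of these papers is assumed below.

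\smallskip

Section \ref{sec:model} contains the model and its two algebraic properties.

In Section \ref{sec:limits} we prove the limit of the density and state that of the current.

Section \ref{sec:proof} contains the proof for the current.

In Section \ref{sec:last} we deduce the convergence in the topology used in \cite{DGG} and comment on the scope of the argument.

\subsection{Notation}

Let $\Lambda=\mathbb R^2/\mathbb Z^2$, with coordinate vectors $e_1,e_2$. We write $|u-v|$ for the $\ell^1$ distance on $\Lambda$, and set $\langle f,h\rangle=\int_\Lambda fh\,du$ and $\nabla^\perp=(-\partial_2,\partial_1)$. For $N\ge3$ let $\Lambda_N\subset\Lambda$ be the lattice of mesh $1/N$. Its sets of directed and undirected nearest neighbor edges are $E_N$ and $\mathcal E_N$, of cardinalities $4N^2$ and $2N^2$. The \emph{face at} $x\in\Lambda_N$ is the square whose corners, in anticlockwise order, are $x+v_1,\dots,x+v_4$, where
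\[
v_1=0\,,\qquad v_2=e_1/N\,,\qquad v_3=(e_1+e_2)/N\,,\qquad v_4=e_2/N\,.
\]
Configurations are elements $\eta$ of $\Sigma_N=\{0,1\}^{\Lambda_N}$. We denote by $\sigma_{x,y}$ the transposition of the sites $x$ and $y$, and put $\eta^{x,y}=\eta\circ\sigma_{x,y}$. A time horizon $T>0$ is fixed throughout.

\section{The model}\label{sec:model}

\subsection{The jump rates}

Fix $|\alpha|<1$ and define
\begin{gather*}
Q(r_1,r_2,r_3,r_4)=\alpha\big[r_1(1-r_2)r_3(1-r_4)+(1-r_1)r_2(1-r_3)r_4\big]\,,\\
g_x(\eta)=Q\big(\eta(x+v_1),\dots,\eta(x+v_4)\big)\,.
\end{gather*}
Thus $g_x=\alpha$ if the occupied corners of the face at $x$ are exactly the two ends of a diagonal, and $g_x=0$ otherwise. The polynomial $Q$ is affine in each variable, and $Q(r,r,r,r)=a(r)$. On $[0,1]$ we have $|a|\le1$ and $|a'|\le1$.

For $(x,y)\in E_N$ let $g^+_{x,y}$ and $g^-_{x,y}=g^+_{y,x}$ be the values of $g$ on the faces to the left and to the right of $(x,y)$. The model of \cite{DGG} is defined by
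\begin{gather*}
\mathcal L_NF(\eta)=\sum_{(x,y)\in E_N}c_{x,y}(\eta)\big[F(\eta^{x,y})-F(\eta)\big]\,,\\
c_{x,y}(\eta)=\eta(x)\big(1-\eta(y)\big)+\eta(x)\big[g^+_{x,y}(\eta)-g^-_{x,y}(\eta)\big]\,.
\end{gather*}
Both $g^\pm_{x,y}$ vanish when $\eta(x)=\eta(y)$. Hence $c_{x,y}(\eta)=0$ unless $\eta(x)=1$ and $\eta(y)=0$, and in that case
\begin{equation}\label{ell}
1-|\alpha|\le c_{x,y}(\eta)\le2\,.
\end{equation}
For the same reason $(\eta(x)+\eta(y))g^\pm_{x,y}=g^\pm_{x,y}$, so the instantaneous current is
\begin{equation}\label{inst}
c_{x,y}-c_{y,x}=\big[\eta(x)+g^+_{x,y}\big]-\big[\eta(y)+g^+_{y,x}\big]\,.
\end{equation}

\subsection{Invariant measure}

\begin{lemma}\label{inv}
The uniform measure is invariant: $\sum_\eta\mathcal L_NF(\eta)=0$ for every $F:\Sigma_N\to\mathbb R$.
\end{lemma}

\begin{proof}
The first term of the rates contributes $\sum_{\{x,y\}\in\mathcal E_N}\sum_\eta[F(\eta^{x,y})-F(\eta)]=0$. Group the other terms by the face on which $g$ is evaluated. Fix a face and the configuration outside it, and let $F_{ij}$ be the value of $F$ when the occupied corners are exactly the $i$-th and the $j$-th. Only the two diagonal configurations contribute, with weight $\alpha$ for an anticlockwise jump and $-\alpha$ for a clockwise one. The diagonal $\{1,3\}$ gives $\alpha(F_{23}+F_{14}-F_{12}-F_{34})$, and the diagonal $\{2,4\}$ gives the opposite.
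\end{proof}

\section{Scaling limits}\label{sec:limits}

Let $\eta_t$ be the Markov chain with generator $N^2\mathcal L_N$ and initial law $\mu_N$. We write $\E$ for the corresponding expectation and $\mu^N_t$ for the law of $\eta_t$.

\subsection{Empirical measure and current}

For $f\in C(\Lambda)$ set
\[
\pi^N_t(f)=\frac1{N^2}\sum_{x\in\Lambda_N}f(x)\eta_t(x)\,,\qquad
\omega^N_t(f)=\frac1{N^2}\sum_{x\in\Lambda_N}f(x)g_x(\eta_t)\,.
\]
Let $\mathcal N_{x,y}(t)$ count the jumps from $x$ to $y$ up to time $t$. Given a vector field $G$, let $G_N(x,y)$ be its line integral along the edge $(x,y)$. The integrated current is
\[
\mathcal J^N_t(G)=\frac1{N^2}\sum_{(x,y)\in E_N}G_N(x,y)\,\mathcal N_{x,y}(t)\,.
\]

\begin{lemma}\label{mart}
For $G\in C^1(\Lambda;\mathbb R^2)$ define $R^N_t(G)$ by
\begin{equation}\label{dec}
\mathcal J^N_t(G)=\int_0^t\big[\pi^N_s(\nabla\cdot G)+\omega^N_s(\nabla^\perp\cdot G)\big]ds+R^N_t(G)\,.
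\end{equation}
Then $\E[\sup_{t\le T}R^N_t(G)^2]$ tends to zero as $N\to\infty$, and is at most $C_T\|G\|^2_{C^1}$ for all $N$.
\end{lemma}

\begin{proof}
The processes $\mathcal N_{x,y}$ have intensities $N^2c_{x,y}(\eta_s)$ and no common jumps. Therefore, with $b=\sum_{(x,y)\in E_N}G_N(x,y)c_{x,y}$, the process $M_t=\mathcal J^N_t(G)-\int_0^tb(\eta_s)ds$ is a martingale, and Doob's inequality gives
\[
\E\Big[\sup_{t\le T}M_t^2\Big]\le\frac4{N^2}\,\E\int_0^T\sum_{(x,y)\in E_N}G_N(x,y)^2c_{x,y}(\eta_s)\,ds\le\frac{32\,T\|G\|_\infty^2}{N^2}\,.
\]
By \eqref{inst} and the antisymmetry of $G_N$,
\[
b=\sum_{(x,y)\in E_N}G_N(x,y)\big[\eta(x)+g^+_{x,y}\big]\,.
\]
In this sum the coefficient of $\eta(x)$ is $\sum_{i=1}^2\int_0^{1/N}[G_i(x+re_i)-G_i(x-re_i)]dr$. The coefficient of $g_x$ is the anticlockwise circulation of $G$ around the face at $x$, which is the integral of $\nabla^\perp\cdot G$ over that face. These coefficients are within $2\delta_NN^{-2}$ of $N^{-2}\nabla\cdot G(x)$ and $N^{-2}\nabla^\perp\cdot G(x)$ respectively, where
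\[
\delta_N=\max_{i,j}\sup_{|u-v|\le2/N}|\partial_iG_j(u)-\partial_iG_j(v)|\,.
\]
Hence $|R^N_t(G)|\le|M_t|+4T\delta_N$. Finally, $\delta_N\to0$ and $\delta_N\le2\|G\|_{C^1}$.
\end{proof}

\subsection{Hydrodynamics}

Let $\rho^*:\Lambda\to[0,1]$ be measurable. The sequence $\mu_N$ is \emph{associated} to $\rho^*$ if $\pi^N_0(f)\to\langle\rho^*,f\rangle$ in probability for every $f\in C(\Lambda)$. Let $\rho_t$ solve $\partial_t\rho=\Delta\rho$ with $\rho_0=\rho^*$. It is the convolution of the periodic function $\rho^*$ with the Gaussian density of covariance $2t\,\mathbb I$, whose partial derivatives have $L^1$ norm $(\pi t)^{-1/2}$. So for $t>0$ the function $\rho_t$ is smooth, and
\begin{equation}\label{lip}
0\le\rho_t\le1\,,\qquad\|\partial_i\rho_t\|_\infty\le t^{-1/2}\,,\quad i=1,2\,.
\end{equation}

\begin{theorem}\label{density}
If $\mu_N$ is associated to $\rho^*$, then for every $f\in C(\Lambda)$
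\[
\lim_{N\to\infty}\E\Big[\sup_{t\le T}\big|\pi^N_t(f)-\langle\rho_t,f\rangle\big|^2\Big]=0\,.
\]
\end{theorem}

\begin{proof}
The difference $X_t=\pi^N_t(f)-\langle\rho_t,f\rangle$ is linear in $f$ and bounded by $2\|f\|_\infty$. Since trigonometric polynomials are dense in $C(\Lambda)$, we may assume that $f$ is a sine or a cosine, so that $\Delta f=-\lambda f$ with $\lambda\ge0$. Take $G=\nabla f$ in \eqref{dec}. Then $\nabla^\perp\cdot G=0$ and $G_N(x,y)=f(y)-f(x)$, whence $\mathcal J^N_t(G)=\pi^N_t(f)-\pi^N_0(f)$. Subtracting the heat equation tested against $f$, we get
\[
X_t=X_0-\lambda\int_0^tX_s\,ds+R^N_t(\nabla f)\,.
\]
By Gronwall's lemma $\sup_{t\le T}|X_t|\le e^{\lambda T}\big(|X_0|+\sup_{t\le T}|R^N_t(\nabla f)|\big)$. Both terms vanish in mean square, the first by assumption and boundedness, the second by Lemma \ref{mart}.
\end{proof}

\subsection{Typical current}

With $J$ as in \eqref{J}, put
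\[
\mathcal J_t(G)=\int_0^tds\int_\Lambda J(\rho_s(u))\cdot G(u)\,du\,.
\]
The integral converges absolutely by \eqref{lip}. The following statement contains the main result of \cite{DGG}, which is Theorem 3.5 there.

\begin{theorem}\label{current}
If $\mu_N$ is associated to a measurable profile $\rho^*:\Lambda\to[0,1]$, then for every $G\in C^1(\Lambda;\mathbb R^2)$
\[
\lim_{N\to\infty}\E\Big[\sup_{t\le T}\big|\mathcal J^N_t(G)-\mathcal J_t(G)\big|^2\Big]=0\,.
\]
In particular $\mathcal J^N_t(G)\to\mathcal J_t(G)$ in probability for every $t\in[0,T]$.
\end{theorem}

\section{Proof of Theorem \ref{current}}\label{sec:proof}

\subsection{Identification of the limit}

Since $J(\rho)=-\nabla\rho-\nabla^\perp a(\rho)$, an integration by parts in space and \eqref{dec} give
\begin{equation}\label{diff}
\begin{split}
\mathcal J^N_t(G)-\mathcal J_t(G)=R^N_t(G)&+\int_0^t\big[\pi^N_s(\nabla\cdot G)-\langle\rho_s,\nabla\cdot G\rangle\big]ds\\
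&+\int_0^t\big[\omega^N_s(\nabla^\perp\cdot G)-\langle a(\rho_s),\nabla^\perp\cdot G\rangle\big]ds\,.
\end{split}
\end{equation}
Take the supremum over $t\le T$ of the absolute value of each term. The first two suprema vanish in mean square by Lemma \ref{mart} and Theorem \ref{density}. The third is bounded by a constant and vanishes in mean by Proposition \ref{repl} below, hence also in mean square. It only remains to prove that proposition.

\subsection{Replacement lemma}

\subsubsection{Entropy and permutations}

For a probability $\mu$ on $\Sigma_N$ and a permutation $\sigma$ of $\Lambda_N$, define
\[
d_\mu(\sigma)=\frac12\sum_\eta\big|\mu(\eta\circ\sigma)-\mu(\eta)\big|\,,\qquad
I(\mu)=\frac1N\sum_{\{x,y\}\in\mathcal E_N}d_\mu(\sigma_{x,y})\,.
\]
We use two properties of $d_\mu$. First, if $|F|\le1$ and $F(\eta\circ\sigma)=-F(\eta)$ for all $\eta$, then
\begin{equation}\label{odd}
\big|E_\mu[F]\big|=\frac12\Big|\sum_\eta F(\eta)\big[\mu(\eta)-\mu(\eta\circ\sigma)\big]\Big|\le d_\mu(\sigma)\,.
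\end{equation}
Second, $d_\mu(\sigma\sigma')\le d_\mu(\sigma)+d_\mu(\sigma')$ by the triangle inequality. Going forth and back along a shortest path, we can write $\sigma_{v,z}$ as a product of at most $2N|z-v|$ nearest neighbor transpositions. The sum of $d_\mu$ over the $N^2$ translates of any one of these is at most $NI(\mu)$. Therefore
\begin{equation}\label{path}
\frac1{N^2}\sum_{x\in\Lambda_N}d_\mu(\sigma_{x+v,x+z})\le2|z-v|\,I(\mu)\,,\qquad v,z\in\Lambda_N\,.
\end{equation}

\begin{lemma}\label{entropy}
For every $N$ and every initial law, $\displaystyle\int_0^TI(\mu^N_t)^2\,dt\le\frac{2\log2}{1-|\alpha|}$.
\end{lemma}

\begin{proof}
Write $\mu_t=\mu^N_t$ and $H(t)=\sum_\eta\mu_t(\eta)\log\mu_t(\eta)$, so that $-N^2\log2\le H(t)\le0$. We restrict all sums to configurations whose number of particles has positive probability at time zero. By \eqref{ell}, $\mu_t$ is positive on these for $t>0$, and it vanishes on the others. The forward equation gives $H'(t)=N^2\sum_\eta\mu_t(\eta)(\mathcal L_N\log\mu_t)(\eta)$. For $r,r'>0$,
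\[
r\log(r'/r)\le2\sqrt r\big(\sqrt{r'}-\sqrt r\big)=(r'-r)-\big(\sqrt{r'}-\sqrt r\big)^2\,.
\]
Use this with $r=\mu_t(\eta)$ and $r'=\mu_t(\eta^{x,y})$. The terms $r'-r$ add up to $\sum_\eta\mathcal L_N\mu_t(\eta)$, which is zero by Lemma \ref{inv}. By \eqref{ell} we are left with
\[
\frac{-H'(t)}{(1-|\alpha|)N^2}\ge\sum_{\{x,y\}\in\mathcal E_N}\sum_\eta\Big(\sqrt{\mu_t(\eta^{x,y})}-\sqrt{\mu_t(\eta)}\Big)^2
\ge\sum_{\{x,y\}\in\mathcal E_N}d_{\mu_t}(\sigma_{x,y})^2\ge\frac{I(\mu_t)^2}2\,.
\]
The last two steps are the Cauchy--Schwarz inequality, first in $\eta$, after writing $r'-r=(\sqrt{r'}-\sqrt r)(\sqrt{r'}+\sqrt r)$, and then over the $2N^2$ edges. Now integrate in time.
\end{proof}

\subsubsection{Replacement by random sampling}

The next inequality does not involve the dynamics.

\begin{lemma}\label{static}
Let $\mu$ be a probability on $\Sigma_N$, let $p$ be a probability on $\Lambda_N$, and let $\phi:\Lambda_N\to[-1,1]$. Put $\bar\eta(x)=\sum_zp(z)\eta(x+z)$ and
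\[
V(\eta)=\frac1{N^2}\sum_{x\in\Lambda_N}\phi(x)\big[g_x(\eta)-a(\bar\eta(x))\big]\,.
\]
Then
\[
E_\mu[V^2]\le8\,I(\mu)\Big(\frac1N+\sum_z|z|\,p(z)\Big)+86\max_zp(z)\,.
\]
\end{lemma}

\begin{proof}
Sample $z_1,\dots,z_4$ independently from $p$, and set
\[
w_x(\eta)=g_x(\eta)-Q\big(\eta(x+z_1),\dots,\eta(x+z_4)\big)\,,\qquad W=\frac1{N^2}\sum_x\phi(x)w_x\,.
\]
Both terms of $w_x$ lie in $\{0,\alpha\}$, so $|w_x|\le1$ and $|W|\le1$. For fixed $\eta$ and $x$, the four variables $\eta(x+z_i)$ are independent with mean $\bar\eta(x)$. As $Q$ is affine in each variable, $V(\eta)$ is the average of $W(\eta)$ over the sample. By Jensen's inequality, $E_\mu[V^2]$ is at most the average of $E_\mu[W^2]$.

Fix a sample for which the eight points $v_1,\dots,v_4,z_1,\dots,z_4$ are distinct, and call $S$ the set they form. The permutation $\theta_x=\prod_{i=1}^4\sigma_{x+v_i,x+z_i}$ exchanges the two terms of $w_x$, and so changes its sign. It leaves $w_y$ unchanged unless $y+S$ meets $x+S$, which happens for at most $64$ sites $y$. For every other $y$, \eqref{odd} gives $|E_\mu[w_xw_y]|\le d_\mu(\theta_x)$. Expanding the square, and using the subadditivity of $d_\mu$ and \eqref{path}, we obtain
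\[
E_\mu[W^2]\le\frac{64}{N^2}+\frac1{N^2}\sum_xd_\mu(\theta_x)\le\frac{64}{N^2}+2I(\mu)\sum_{i=1}^4|z_i-v_i|\,.
\]
There are $22$ possible coincidences $z_i=v_j$ or $z_i=z_j$, so the remaining samples have probability at most $22\max p$. On them we use $W^2\le1$. To conclude, average over the sample and note that $\sum_i|v_i|=4/N$ and $N^{-2}\le\max p$.
\end{proof}

\begin{proposition}[Replacement lemma]\label{repl}
If $\mu_N$ is associated to $\rho^*$, then for every $\phi\in C(\Lambda)$
\[
\lim_{N\to\infty}\int_0^T\E\big|\omega^N_s(\phi)-\langle a(\rho_s),\phi\rangle\big|\,ds=0\,.
\]
\end{proposition}

\begin{proof}
We may assume $|\phi|\le1$. Given $\epsilon>0$, choose a trigonometric polynomial $K\ge0$ with $\int_\Lambda K=1$ and $\int_\Lambda|u|K(u)du<\epsilon$, for instance a product of two Fej\'er kernels of high order. For $N$ larger than the degree of $K$, $p(z)=N^{-2}K(z)$ is a probability on $\Lambda_N$. Let $\bar\eta$ and $V$ be as in Lemma \ref{static}, and put $\bar\rho_s(u)=\int_\Lambda K(v)\rho_s(u+v)dv$. Then
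\begin{equation}\label{three}
\begin{split}
\omega^N_s(\phi)-\langle a(\rho_s),\phi\rangle=V(\eta_s)&+\Big[\frac1{N^2}\sum_x\phi(x)a(\bar\eta_s(x))-\langle a(\bar\rho_s),\phi\rangle\Big]\\
&+\langle a(\bar\rho_s)-a(\rho_s),\phi\rangle\,.
\end{split}
\end{equation}

For large $N$, Lemma \ref{static} gives $\E[V(\eta_s)^2]\le\epsilon\,(8I(\mu^N_s)+1)$ for all $s$. By Lemma \ref{entropy} and the Cauchy--Schwarz inequality, $\int_0^T\E|V(\eta_s)|ds\le C\sqrt\epsilon$, where $C$ depends only on $T$ and $\alpha$.

Next, $\bar\eta_s(x)=\pi^N_s(K(\cdot-x))$ and $\bar\rho_s(x)=\langle\rho_s,K(\cdot-x)\rangle$. The translates of $K$ are linear combinations, with bounded coefficients, of a fixed finite set of sines and cosines. Theorem \ref{density} therefore gives $\E\max_x|\bar\eta_s(x)-\bar\rho_s(x)|\to0$. Since $|a'|\le1$ and the Riemann sums of the continuous function $\phi\,a(\bar\rho_s)$ converge, the bracket in \eqref{three} vanishes in mean for each $s$. It is bounded by $2$, so the time integral of its absolute mean vanishes too.

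By \eqref{lip}, the last term of \eqref{three} is at most $\epsilon s^{-1/2}$ in absolute value. The upper limit of the integral in the statement is thus at most $C\sqrt\epsilon+2\epsilon\sqrt T$, and $\epsilon$ is arbitrary.
\end{proof}

This completes the proof of Theorem \ref{current}.

\section{Current topology and other local functions}\label{sec:last}

\subsection{Current topology}

The argument of \cite{DGG} also yields convergence of the current as a process with values in a Sobolev space. We recover this from Theorem \ref{current}. Let $(h_q)_{q\in\mathbb Z^2}$ be the real trigonometric orthonormal basis of $L^2(\Lambda)$, so that $(1-\Delta)h_q=\gamma_qh_q$ with $\gamma_q=1+4\pi^2(q_1^2+q_2^2)$. Let $\mathcal H_{-k}$ be the Sobolev space of linear functionals $\Phi$ on vector fields with norm given by
\[
\|\Phi\|_{-k}^2=\sum_{j=1}^2\sum_{q\in\mathbb Z^2}\gamma_q^{-k}\,\Phi(h_qe_j)^2\,.
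\]

\begin{corollary}
Under the hypotheses of Theorem \ref{current}, for every $k>2$,
\[
\lim_{N\to\infty}\E\Big[\sup_{t\le T}\|\mathcal J^N_t-\mathcal J_t\|_{-k}^2\Big]=0\,.
\]
In particular the laws of $\mathcal J^N$ on the Skorokhod space $D([0,T],\mathcal H_{-k})$ converge to the point mass at $\mathcal J$, and are tight.
\end{corollary}

\begin{proof}
The expectation is at most $\sum_{j,q}\gamma_q^{-k}\,\E\big[\sup_{t\le T}|(\mathcal J^N_t-\mathcal J_t)(h_qe_j)|^2\big]$. Each term tends to zero by Theorem \ref{current}. By \eqref{diff} and Lemma \ref{mart}, it is bounded uniformly in $N$ by $C\gamma_q^{-k}\|h_q\|_{C^1}^2\le C'\gamma_q^{1-k}$. This is summable for $k>2$, so dominated convergence applies.
\end{proof}

\subsection{Other local functions}

A function of $n$ occupation variables extends uniquely to a polynomial that is affine in each variable, and the value of this polynomial at $(\rho,\dots,\rho)$ is the mean of the function under the Bernoulli measure of density $\rho$. The proof of Lemma \ref{static} therefore applies to any local function, with $n$ transpositions in place of four and different constants. Lemma \ref{entropy} uses only the lower bound in \eqref{ell} and the invariance of the uniform measure. On the other hand, a second moment bound does not give the superexponential estimates needed for large deviations, which are within reach of the Feynman--Kac approach.

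\end{document}
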